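\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\Bad}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the Hoffman--Jaye theorem]
{A short proof of the Hoffman--Jaye theorem on singular integrals in parabolic space and Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoffman and Jaye proved that an Ahlfors regular measure in parabolic space or a Heisenberg group is uniformly rectifiable if all horizontally odd singular integrals are bounded and the measure is rarely close to certain product measures. We give a short, self-contained proof of the most general form of their theorem. The cylinder blow-up is replaced by one application of Taylor's formula, and the structure theory of symmetric measures by one blow-down.
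\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
We use the setting of \cite{HJ}. Let $\eta$ be a skew-symmetric bilinear form on $\R^n$ with $|\eta(X,Y)|\le\frac12|X||Y|$, and let $\G$ be $\R^n\times\R$ with the group law
\[
(X,t)(Y,t')=(X+Y,\ t+t'+\eta(X,Y)).
\]
The horizontal parts of $x,y\in\G$ are always denoted by $X,Y\in\R^n$. For $x=(X,t)$ put
\[
\delta_rx=(rX,r^2t),\qquad \bar x=(-X,t),\qquad \|x\|=(|X|^4+16t^2)^{1/4}.
\]
The maps $\delta_r$ and $x\mapsto\bar x$ are automorphisms. Open balls $B(x,r)$, diameters and Lipschitz constants refer to the left-invariant Kor\'anyi metric $\|y^{-1}x\|$. A function $\varphi$ is \emph{odd} if $\varphi(\bar x)=-\varphi(x)$. A number is \emph{dyadic} if it is an integer power of $2$.

Fix $k\in\{0,\dots,n-1\}$ and $C_0\ge1$, and put $s=k+2$. A Radon measure $\mu$, with support $E$ of diameter $D\in(0,\infty]$, is \emph{regular} if
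\[
C_0^{-1}r^s\le\mu(B(x,r))\le C_0r^s\qquad(x\in E,\ 0<r<D).
\]
The word always refers to this fixed $C_0$. For $x\in E$ and $r>0$ let
\[
\beta(x,r)^2=\inf_V\frac1{\mu(B(x,r))}\int_{B(x,r)}\frac{\dist(Y,V)^2}{r^2}\,d\mu(y),
\]
where $V$ ranges over the affine $k$-planes in $\R^n$. The Euclidean distance $\dist(Y,V)$ equals the distance in $\G$ from $y$ to the vertical plane $V\times\R$. Taking $V\ni X$ shows that $\beta\le1$. The measure is \emph{uniformly rectifiable} if
\begin{equation}\tag{UR}\label{UR}
\int_0^R\int_{B(x_0,R)}\beta(x,r)^2\,d\mu(x)\frac{dr}r\le CR^s\qquad(x_0\in E,\ R>0).
\end{equation}
A set $\mathcal A\subset E\times(0,\infty)$ is \emph{Carleson} if the same estimate holds with $\one_{\mathcal A}$ in place of $\beta^2$.

\smallskip\noindent\emph{The analytic hypotheses.}
Write $\varphi_r=r^{-s}\varphi\circ\delta_{1/r}$ and $\varphi*\mu(x)=\int\varphi(y^{-1}x)\,d\mu(y)$. The Littlewood--Paley condition asks that, for every odd $\varphi\in C_c^\infty(\G)$,
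\begin{equation}\tag{LP}\label{LP}
\sum_{r\le R,\ r\text{ dyadic}}\ \int_{B(x_0,R)}|\varphi_r*\mu|^2\,d\mu\le C(\varphi)R^s\qquad(x_0\in E,\ 0<R<D).
\end{equation}
Let $Z_v=\partial_v+\eta(X,v)\partial_t$. A smooth odd function $K$ on $\G\setminus\{0\}$ is an \emph{admissible kernel} if
\[
|Z_{v_1}\cdots Z_{v_\ell}\partial_t^jK(x)|\le C_{\ell,j}\|x\|^{-s-\ell-2j}
\]
for all $\ell,j\ge0$ and all unit vectors $v_i\in\R^n$. Put $T_{K,\rho}f(x)=\int_{\|y^{-1}x\|>\rho}K(y^{-1}x)f(y)\,d\mu(y)$. The singular integral condition is
\begin{equation}\tag{CZ}\label{CZ}
\sup_{\rho>0}\|T_{K,\rho}\|_{L^2(\mu)\to L^2(\mu)}<\infty\quad\text{for every admissible }K.
\end{equation}
(In \cite{HJ} the maximal truncations are assumed bounded, which implies \eqref{CZ}.)

\smallskip\noindent\emph{The geometric hypothesis.}
A linear subspace $S\subset\R^n$ is \emph{isotropic} if $\eta$ vanishes on $S\times S$. For $m\in\{k+1,k+2\}$, let $\M_m$ consist of the left translates of the nonzero measures $\mathcal H^m|_S\times\gamma$, where $S$ is isotropic of dimension $m$ and $\gamma$ is a Radon measure on $\R$. For a ball $B$ put
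\[
\dist_B(\mu,\nu)=\sup\Big\{\Big|\int f\,d(\mu-\nu)\Big|:\ f\text{ is $1$-Lipschitz},\ \supp f\subset B\Big\}.
\]
Let $\alpha_m(x,r)$ be the infimum of $r^{-s-1}\dist_{B(x,3r)}(\mu,\nu)$ over all regular $\nu$ that agree on $B(x,3r)$ with a member of $\M_m$, where $\inf\varnothing=\infty$. For $\eps>0$ let
\[
\Bad_\eps=\{(x,r)\in E\times(0,\infty):\ \alpha_{k+1}(x,r)<\eps\ \text{ or }\ \alpha_{k+2}(x,r)<\eps\}.
\]
The \emph{higher spatial dimension condition} $\eps$-HSDC has two forms. The \emph{continuous} form says that $\Bad_\eps$ is Carleson. The \emph{dyadic} form says that, for a system of Christ--David cubes $Q$ on $E$ with sides $\ell(Q)$ and centres $z_Q\in Q$,
\begin{equation}\label{Hd}
\sum_{Q\subset Q_0,\ (z_Q,\ell(Q))\in\Bad_\eps}\mu(Q)\le C\mu(Q_0)\quad\text{for every cube }Q_0.
\end{equation}
We use only that the cubes of each dyadic side $r<D$ form a Borel partition of $E$, that these partitions are nested, and that $\diam Q\le\ell(Q)/2$.

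\begin{theorem}[Hoffman--Jaye]\label{main}
Let $\mu$ be a regular measure on $\G$ that satisfies \eqref{LP} or \eqref{CZ}. If $\mu$ satisfies either form of the $\eps$-HSDC for some $\eps>0$, then $\mu$ is uniformly rectifiable.
\end{theorem}

This is the ``General $\eta$ theorem'' of \cite{HJ}. The case $\eta=0$ is the parabolic theorem \cite[Theorem 1.2]{HJ}. When $2\eta$ is the standard symplectic form, $\G$ is a Heisenberg group and we get \cite[Theorems 1.4 and 1.5]{HJ}. In that case isotropic subspaces have dimension at most $n/2$, so for $k\ge n/2$ the set $\Bad_\eps$ is empty and the HSDC is automatic.

\subsection{Earlier work}
The Euclidean theorem, which needs no HSDC, is due to David and Semmes \cite{DS}. Jaye, Nazarov and Tolsa \cite{JNT} gave another proof, by a cylinder blow-up. In the first Heisenberg group, Orponen \cite{Or} deduced the weak geometric lemma from singular integral bounds. Parabolic Lipschitz graphs of codimension one were treated by Bortz, Hofmann, Martell and Nystr\"om \cite{BHMN}. Hoffman and Jaye proved Theorem~\ref{main}, and showed that the HSDC is necessary and cannot in general be dropped. The recent papers \cite{Ho,HHM} need only the parabolic Riesz transform, but make stronger geometric assumptions.

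The only proof of Theorem~\ref{main} that we know of is the original one, which has two long parts. The first \cite[Section 4]{HJ} passes from qualitative to quantitative flatness. It uses a stopping time, a pruning lemma, the cylinder blow-up, and a rigidity theorem for the blow-up limits. The second \cite[Section 5]{HJ} is a structure theory for the ``vampiric'' measures, those for which all odd convolutions vanish on the support.

\subsection{What is new}
Our contribution is a proof that avoids both parts.

The first part is replaced by Lemma~\ref{decay}. The height of a point above a good plane equals a local average of the height, up to an error controlled by \eqref{LP}. That average is a smooth function with $C^2$ norm $O(\beta)$, so its Taylor polynomial defines a better plane at a smaller scale. No limit is taken.

The second part is replaced by Lemma~\ref{blowdown}. Lemma~\ref{decay} needs only that $\beta$ is small, not that $\mu$ is close to a flat measure, so flat vampiric measures need not be classified. For the others we need only their limits at infinity, and these are translation invariant.

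The two lemmas are joined by a routine compactness argument and a summation over the scales at a single point. The proof also gives the following criterion, which uses one explicit vector-valued kernel. Fix a function $\psi$ on $\G$ that is a smooth function of $\|x\|^4$ and satisfies $\one_{B(0,1/2)}\le\psi\le\one_{B(0,3/4)}$. Put
\[
\Phi(x)=X\psi(x).
\]

\begin{theorem}\label{one}
There is $\kappa_0=\kappa_0(\G,k,C_0,\psi)>0$ with the following property. If $\mu$ is regular, the set $\{\beta>\kappa_0\}$ is Carleson, and the estimate \eqref{LP} holds for the $n$ components of $\Phi$, then $\mu$ is uniformly rectifiable.
\end{theorem}

Several ingredients are borrowed. Random signs and reflection symmetry go back to \cite{DS}. Reflections and commutators in $\G$ are used in \cite{Or,HJ}, and Lemma~\ref{nonflat} follows the compactness scheme of \cite[Section 6]{HJ}. Centre-of-mass kernels such as $\Phi$ appear in \cite{JNT,Vi,HJ}. An analogue of our local average appears in \cite{HJ}, where it shows that the blow-up limit is a graph. Tolsa \cite{To} used Taylor expansions of smoothed Riesz transforms to find flat balls, and iterating a decay inequality is Campanato's classical method. We use no result from these papers. The proof relies only on weak compactness of measures, the Arzel\`a--Ascoli theorem, uniqueness of Haar measure, and the uniform boundedness principle.

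\section{Three standard facts}\label{prelim}

Implicit constants may always depend on $\G$, $k$, $C_0$ and $\psi$.

\smallskip\noindent\emph{Covering.}
By compactness and homogeneity, a ball of radius $Ar$ is covered by $C(A)$ balls of radius $r/2$. Its intersection with $E$ is therefore covered by $C(A)$ balls of radius $r$ centred on $E$. In particular, a regular measure satisfies $\mu(B(x,R))\lesssim\min(R,D)^s$ for all $x\in E$ and $R>0$.

\smallskip\noindent\emph{Rescaling.}
Let $\mu^{x,r}$ be the image of $r^{-s}\mu$ under $y\mapsto\delta_{1/r}(x^{-1}y)$. This operation and its inverse preserve regularity and the classes $\M_m$, and $(\mu^{x,r})^{0,\rho}=\mu^{x,r\rho}$. The coefficients $\beta$ and $\alpha_m$, and the coefficients $\theta$ and $\Theta_N$ defined below, take the same value for $\mu$ at $(x,r\rho)$ as for $\mu^{x,r}$ at $(0,\rho)$.

\smallskip\noindent\emph{Compactness.}
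Let $\mu_j$ be regular, with $0\in\supp\mu_j$ and $\diam\supp\mu_j\to\infty$ (infinite diameters are allowed). Then a subsequence converges weakly to a regular measure $\mu$ whose support is unbounded and contains $0$.

Indeed, the masses are locally bounded, so a subsequence has a weak limit $\mu$. If $x=0$ or $x\in\supp\mu$, then $x$ is a limit of points $x_j\in\supp\mu_j$. Hence, for $0<h<r/2$,
\[
C_0^{-1}(r-2h)^s\le\limsup_j\mu_j\big(\overline{B(x,r-h)}\big)\le\mu(B(x,r))\le\liminf_j\mu_j(B(x,r))\le C_0(r+h)^s .
\]
Letting $h\to0$ gives the regularity bounds for all $r>0$, and the claim follows.

By Arzel\`a--Ascoli, weak convergence is uniform over any bounded equicontinuous family of test functions supported in one compact set. So $\mu_j\rightharpoonup\mu$ implies that $\dist_B(\mu_j,\mu)\to0$ for every ball $B$, and that $\varphi*\mu_j\to\varphi*\mu$ locally uniformly for every $\varphi\in C_c(\G)$.

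\section{Flat scales}

Put $\theta(x,r)=r^{-s}\int_{B(x,r)}|\Phi_r*\mu|^2\,d\mu$.

\begin{lemma}\label{decay}
There are constants $\kappa,C_1>0$ and a dyadic $\tau\le1/4$ such that, if $\mu$ is regular, $x\in E$, $0<r<D$ and $\beta(x,r)\le\kappa$, then
\[
\beta(x,\tau r)^2\le\tfrac12\beta(x,r)^2+C_1\theta(x,r).
\]
\end{lemma}

\begin{proof}
Rescale so that the ball is $B(0,1)$. Let $V$ be any affine $k$-plane with
\[
b:=\Big(\frac1{\mu(B(0,1))}\int_{B(0,1)}\dist(Y,V)^2\,d\mu(y)\Big)^{1/2}\le2\kappa .
\]
Let $P$ be the orthogonal projection onto the normal space $V^\perp$. Fix $X_0\in V$ and put $u(X)=P(X-X_0)$, so that $|u(X)|=\dist(X,V)$. The implicit constants below do not depend on $V$, $\kappa$ or $\tau$.

For $x$ in the convex open set $U=B(0,1/4)$, define
\[
w(x)=\int\psi(y^{-1}x)\,d\mu(y),\qquad h(x)=\int u(Y)\,\psi(y^{-1}x)\,d\mu(y),\qquad g=\frac hw .
\]
Here $\psi(y^{-1}x)$ is smooth in $(x,y)$, equals $1$ for $y\in U$, and vanishes for $y\notin B(0,1)$. Thus $w\ge\mu(U)\gtrsim1$. Differentiating under the integral, the Euclidean derivatives of order $0$, $1$ and $2$ are $O(1)$ for $w$, and are $O\big(\int_{B(0,1)}|u(Y)|\,d\mu(y)\big)=O(b)$ for $h$. So $g:U\to V^\perp$ satisfies
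\begin{equation}\label{C2}
\|g\|_{C^2(U)}\lesssim b .
\end{equation}
The horizontal part of $y^{-1}x$ is $X-Y$, and $u(X)-u(Y)=P(X-Y)$. Therefore
\begin{equation}\label{identity}
u(X)-g(x)=\frac{P\big(\Phi*\mu(x)\big)}{w(x)}\qquad(x\in U).
\end{equation}

Let $A:\R^n\to V^\perp$ be the derivative of $g$ at $0$ in the variable $X$. On $B(0,\tau)$ we have $|X|\le\tau$ and $|t|\le\tau^2$. By \eqref{C2} and Taylor's formula, $|g(x)-g(0)-AX|\lesssim b\tau^2$ there; the term $t\,\partial_tg(0)$ is part of the error. Put $\tilde u(X)=u(X)-g(0)-AX$. By \eqref{identity},
\begin{equation}\label{newheight}
|\tilde u(X)|\lesssim b\tau^2+|\Phi*\mu(x)|\qquad(x\in B(0,\tau)).
\end{equation}

By \eqref{C2} we can fix $\kappa$ so small that $\|A\|\le1/2$. The linear part of $\tilde u:\R^n\to V^\perp$ restricts on $V^\perp$ to $M=I-A|_{V^\perp}$, which is invertible with $\|M^{-1}\|\le2$. So $\widetilde V=\{\tilde u=0\}$ is an affine $k$-plane. It contains $X-M^{-1}\tilde u(X)$ for every $X$, whence $\dist(X,\widetilde V)\le2|\tilde u(X)|$. Using $\widetilde V$ as a competitor, together with \eqref{newheight} and $\mu(B(0,\tau))\gtrsim\tau^s$, we get
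\[
\beta(0,\tau)^2\le C\tau^2b^2+C\tau^{-s-2}\theta(0,1).
\]
Fix $\tau$ with $C\tau^2\le1/2$, and take the infimum over $V$.
\end{proof}

\section{Non-flat scales}

\begin{lemma}\label{blowdown}
Let $\mu$ be regular, with $0\in E$ and $D=\infty$. Suppose that $\varphi*\mu=0$ on $E$ for every odd $\varphi\in C_c(\G)$, and that $S=\operatorname{span}\{X:x\in E\}$ has dimension $m>k$. Then a subsequence of $(\mu^{0,2^q})_{q\ge0}$ converges weakly to a regular measure $\nu\in\M_{k+1}\cup\M_{k+2}$.
\end{lemma}

\begin{proof}
Let $x\in E$ and $f\in C_c(\G)$. The function $\varphi(z)=f(xz^{-1})-f(x\bar z^{-1})$ is odd. Since $x\bar x^{-1}=(2X,0)$,
\[
0=\varphi*\mu(x)=\int f(y)\,d\mu(y)-\int f\big((2X,0)\,\bar y\big)\,d\mu(y).
\]
So the map $y\mapsto(2X,0)\bar y$ preserves $\mu$. Taking $x=0$, so does $y\mapsto\bar y$. Hence left translation by $(2X,0)$ preserves $\mu$, and left translation by $(2\ell2^{-q}X,0)$ preserves $\mu^{0,2^q}$ for every $\ell\in\mathbb Z$.

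By compactness, a subsequence of $\mu^{0,2^q}$ converges to a regular measure $\nu$ with unbounded support. This support lies in the subgroup $S\times\R$. Let $H$ be the group of all elements of $S\times\R$ whose left translations preserve $\nu$. Every $a\in\R$ is a limit of numbers $2\ell_q2^{-q}$ with $\ell_q\in\mathbb Z$, so passing to the limit gives
\[
(aX,0)\in H\qquad\text{for all }a\in\R,\ x\in E.
\]
In particular, the horizontal projection maps $H$ onto $S$.

Suppose that $S$ is not isotropic. Then $\eta(X,Y)\ne0$ for some $x,y\in E$. The commutator of $(aX,0)$ and $(Y,0)$ is $(0,2a\eta(X,Y))$, so $H$ contains $\{0\}\times\R$ and hence equals $S\times\R$. Thus $\nu$ is a Haar measure on $S\times\R$, that is, a multiple of Lebesgue measure. Then $\nu(B(0,r))=cr^{m+2}$ with $m+2>s$, contradicting regularity.

So $S$ is isotropic. The group law on $S\times\R$ is then ordinary addition, and $H\supset S\times\{0\}$. For each bounded Borel set $I\subset\R$, the measure $\nu(\,\cdot\times I)$ on $S$ is translation invariant, so it equals $\gamma(I)\mathcal H^m|_S$ for some number $\gamma(I)$. Evaluating on a unit cube of $S$ shows that $\gamma$ is a Radon measure, and $\nu=\mathcal H^m|_S\times\gamma$. Finally, $\gamma\ne0$ gives $\nu(B(0,r))\ge cr^m$ for some $c>0$ and all large $r$, so $m\le s=k+2$.
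\end{proof}

Fix a sequence $\varphi^1,\varphi^2,\dots$ of odd functions in $C_c^\infty(\G)$, beginning with the $n$ components of $\Phi$. By mollification and separability, we can choose it so that every odd $\varphi\in C_c(\G)$ is a uniform limit of members of the sequence supported in a common compact set. For $N\ge n$ put
\[
\Theta_N(x,r)=\sum_{i=1}^Nr^{-s}\int_{B(x,Nr)}|\varphi^i_r*\mu|^2\,d\mu\ \ge\ \theta(x,r).
\]
Given $\eps>0$, call $(x,r)$ \emph{product-like} if
\[
\dist_{B(0,4)}(\mu^{x,r},\nu)<2^{-s-1}\eps\quad\text{for some regular }\nu\in\M_{k+1}\cup\M_{k+2}.
\]
Undoing the rescaling gives $\dist_{B(x,4r)}(\mu,\nu')<\eps(r/2)^{s+1}$ for a measure $\nu'$ of the same kind. Also $B(y,3\rho)\subset B(x,4r)$ whenever $y\in B(x,r)$ and $\rho\le r$. Hence
\begin{equation}\label{box}
(x,r)\text{ product-like}\quad\Longrightarrow\quad\big(E\cap B(x,r)\big)\times[r/2,r]\subset\Bad_\eps .
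\end{equation}

\begin{lemma}\label{nonflat}
For all $\kappa,\eps>0$ there is an integer $N\ge n$ with the following property. If $\mu$ is regular, $x\in E$, $0<2^Nr<D$ and $\beta(x,r)>\kappa$, then either $\Theta_N(x,r)\ge1/N$, or $(x,2^qr)$ is product-like for some $q\in\{0,\dots,N\}$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $\mu_N$ for each $N$, rescaled so that $x=0$ and $r=1$. Since $\diam\supp\mu_N>2^N$, a subsequence converges to a regular $\mu$ whose support $E$ is unbounded and contains $0$. For each $i$ and each $\chi\in C_c(\G)$ with $0\le\chi\le1$,
\[
\int\chi\,|\varphi^i*\mu|^2\,d\mu=\lim_N\int\chi\,|\varphi^i*\mu_N|^2\,d\mu_N\le\lim_N\frac1N=0 .
\]
So the continuous functions $\varphi^i*\mu$ vanish on $E$. By density, so does $\varphi*\mu$ for every odd $\varphi\in C_c(\G)$.

If $E\subset V\times\R$ for some $k$-plane $V$, then taking $\chi=1$ on $B(0,1)$ gives
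\[
\kappa^2\le C_0\int\chi(y)\dist(Y,V)^2\,d\mu_N(y)\longrightarrow0,
\]
which is absurd. So Lemma~\ref{blowdown} applies to $\mu$. It gives a regular $\nu\in\M_{k+1}\cup\M_{k+2}$ and an integer $q\ge0$ with
\[
\dist_{B(0,4)}(\mu^{0,2^q},\nu)<2^{-s-1}\eps .
\]
For this fixed $q$ we have $\mu_N^{0,2^q}\rightharpoonup\mu^{0,2^q}$ along the subsequence. Hence $(0,2^q)$ is product-like for $\mu_N$ for some $N\ge q$, a contradiction.
\end{proof}

\section{Summation}

\begin{proof}[Proof of Theorem~\ref{main} under \eqref{LP}]
Take $\kappa$ and $\tau=2^{-p}$ from Lemma~\ref{decay}, and then $N$ from Lemma~\ref{nonflat}. Implicit constants may now also depend on $N$, on $C(\varphi^1),\dots,C(\varphi^N)$, and on the HSDC constant. Fix $x_0\in E$ and, at first, a dyadic $R<D$. Put $r_j=2^{-j}R$ for $j\ge0$.

\smallskip\noindent\emph{A pointwise bound.}
Let $x\in E$ and $b_j=\beta(x,r_j)^2$. Lemma~\ref{decay} and the bound $\beta\le1$ give
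\[
b_{j+p}\le\tfrac12b_j+e_j,\qquad e_j:=C_1\theta(x,r_j)+\one_{\{\beta(x,r_j)>\kappa\}} .
\]
Therefore $\sum_{j\le J}b_j\le p+\frac12\sum_{j\le J}b_j+\sum_je_j$ for every $J$, and so
\begin{equation}\label{sum}
\sum_j\beta(x,r_j)^2\lesssim1+\sum_j\theta(x,r_j)+\#\{j:\beta(x,r_j)>\kappa\}.
\end{equation}
Let $L(x)$ be the number of $j\ge0$ for which $(x,r_j)$ is product-like. Lemma~\ref{nonflat} applies at $r_j$ whenever $j\ge N$, so
\[
\#\{j:\beta(x,r_j)>\kappa\}\le N+N\sum_j\Theta_N(x,r_j)+(N+1)L(x).
\]
By regularity,
\begin{equation}\label{mono}
\beta(x,\rho)\lesssim\beta(x,r)\qquad(r/2\le\rho\le r<D).
\end{equation}
Combining the last three displays,
\begin{equation}\label{pointwise}
\int_0^R\beta(x,r)^2\,\frac{dr}r\lesssim1+\sum_j\Theta_N(x,r_j)+L(x).
\end{equation}

\smallskip\noindent\emph{Integration.}
By Fubini's theorem and \eqref{LP},
\begin{equation}\label{fubini}
\int_{B(x_0,R)}\sum_j\Theta_N(x,r_j)\,d\mu(x)\lesssim\sum_{i\le N}\sum_j\int_{B(x_0,(N+1)R)}|\varphi^i_{r_j}*\mu|^2\,d\mu\lesssim R^s .
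\end{equation}
In the last step we covered $E\cap B(x_0,(N+1)R)$ by boundedly many balls of radius $R$ centred on $E$.

Next, \eqref{box} gives both of the bounds
\[
L(x)\le\frac1{\log2}\int_0^R\one_{\Bad_\eps}(x,r)\,\frac{dr}r,
\qquad
L(x)\le\sum_{\ell(Q)\le R,\ (z_Q,\ell(Q))\in\Bad_\eps}\one_Q(x).
\]
The second holds because the cube of side $r_j$ containing $x$ has its centre in $B(x,r_j)$. Under the continuous HSDC, the first majorant has integral $\lesssim R^s$ over $B(x_0,R)$. Under the dyadic HSDC the second does: apply \eqref{Hd} to the cubes $Q_0$ of side $R$ that meet $B(x_0,R)$, which are disjoint and lie in $B(x_0,2R)$. In either case, integrating \eqref{pointwise} proves \eqref{UR} for dyadic $R<D$.

For an arbitrary $R>0$, let $R'$ be the largest dyadic number less than $\min(R,D)$. The set $E\cap B(x_0,R)$ lies in $B(x_0,3R')$, so it is covered by boundedly many balls of radius $R'$ centred on $E$. By the case just proved, the scales $r\le R'$ contribute $\lesssim(R')^s$ to \eqref{UR}. Since $\beta\le1$, the remaining scales contribute $\lesssim(R')^s\log(R/R')\lesssim R^s$.
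\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Inequality \eqref{sum} used only Lemma~\ref{decay}. By \eqref{mono} there is $\kappa_0>0$ such that, for $j\ge1$, $\beta(x,r_j)>\kappa$ implies $\beta(x,r)>\kappa_0$ for all $r\in[r_j,2r_j]$. Thus
\[
\int_0^R\beta(x,r)^2\,\frac{dr}r\lesssim1+\sum_j\theta(x,r_j)+\int_0^R\one_{\{\beta(x,r)>\kappa_0\}}\frac{dr}r .
\]
Integrate over $B(x_0,R)$, using \eqref{fubini} with $N=n$, and pass to arbitrary $R$ as before.
\end{proof}

\section{From singular integrals to the Littlewood--Paley condition}

To finish the proof of Theorem~\ref{main}, we show that \eqref{CZ} implies \eqref{LP}. This is the usual argument with random signs.

Let $\varphi\in C_c^\infty(\G)$ be odd and supported in $B(0,A)$. For a bounded sequence $a=(a_r)$ indexed by the dyadic numbers, put $K_a=\sum_ra_r\varphi_r$. At a point $x\ne0$ only the terms with $r>\|x\|/A$ contribute, so the series and all its derivatives converge locally uniformly on $\G\setminus\{0\}$. The fields $Z_v$ and $\partial_t$ are homogeneous of degrees $1$ and $2$ under the dilations. Hence
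\[
|Z_{v_1}\cdots Z_{v_\ell}\partial_t^jK_a(x)|\lesssim_{\varphi,\ell,j}\|a\|_\infty\sum_{r>\|x\|/A}r^{-s-\ell-2j}\lesssim_{\varphi,\ell,j}\|a\|_\infty\|x\|^{-s-\ell-2j},
\]
and $K_a$ is admissible.

For $\rho>0$ and a ball $B$ centred on $E$, consider the linear map
\[
\ell^\infty\to L^2(\mu),\qquad a\mapsto\mu(B)^{-1/2}\,\one_B\,T_{K_a,\rho}\one_B .
\]
Each such map is bounded, by the size estimate for $K_a$. By \eqref{CZ}, the family of all these maps is bounded at each fixed $a$. The uniform boundedness principle gives
\[
\int_B|T_{K_a,\rho}\one_B|^2\,d\mu\le C\|a\|_\infty^2\,\mu(B),
\]
with $C$ independent of $a$, $\rho$ and $B$.

Let $a_r=\pm1$ on a finite set $F$ of dyadic numbers, and $a_r=0$ elsewhere. Then $K_a$ is bounded, and $K_a(0)=0$ by oddness, so we may let $\rho\to0$. Averaging over all choices of signs gives
\[
\sum_{r\in F}\int_B|\varphi_r*(\mu|_B)|^2\,d\mu\le C\mu(B).
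\]
Take $B=B(x_0,(A+1)R)$. Then $\mu(B)\lesssim_AR^s$, and $\varphi_r*(\mu|_B)=\varphi_r*\mu$ on $B(x_0,R)$ for all $r\le R$. Letting $F$ exhaust the dyadic $r\le R$ proves \eqref{LP}. This completes the proof of Theorem~\ref{main}. \qed

\begin{remark}
Deleting the variable $t$ and taking $s=k\ge1$ gives a proof of the Euclidean implication of David and Semmes, from singular integral bounds to the Carleson estimate for $\beta^2$. In that setting the measure $\nu$ of Lemma~\ref{blowdown} would be a multiple of $\mathcal H^m|_S$ with $m>k$, which is not $k$-regular. So the second alternative of Lemma~\ref{nonflat} disappears, and no HSDC is needed.
\end{remark}

\end{document}
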